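\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Orb}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Ground states of the log-modified Schr\"odinger equation]{On the stability of all ground states of the log-modified nonlinear Schr\"odinger equation in two spatial dimensions}
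\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation with a logarithmic factor which models two dimensional quantum droplets. Carles and Sparber proved that the set of energy minimizers of given mass is orbitally stable. We show that the mass of the ground state increases with the frequency over the whole range of existence, with an explicit lower bound on the slope. As a consequence, the energy minimizer is unique up to symmetries for every mass, every ground state is such a minimizer, and every ground state is orbitally stable. The monotonicity of the mass is proved in all dimensions $d\ge2$, under one structural condition on the nonlinearity. In particular, we obtain the mass-subcritical and mass-critical cases of a conjecture of Lewin and Rota Nodari on the double-power equation.
\end{abstract}

\subjclass[2020]{35Q55, 35B35, 35J61}
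\keywords{Nonlinear Schr\"odinger equation, solitary waves, orbital stability, uniqueness}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the solitary waves of the log-modified nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
\left\{
\begin{aligned}
& i\partial_t u+\frac12\Delta u=\lambda u|u|^2\ln|u|^2,\quad x\in\R^2,\ \lambda>0,\\
& u(0,\cdot)=u_0\in H^1(\R^2).
\end{aligned}
\right.
\end{equation}
The equation describes planar quantum droplets, and the logarithm comes from the Lee-Huang-Yang correction, see \cite{PA}. Carles and Sparber \cite{CS} proved that \eqref{eq:nls} is globally well-posed, and that its solutions conserve the \emph{mass} and the \emph{energy}
\[
M(u)=\int_{\R^2}|u|^2\,dx,\qquad
E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac\lambda2\int_{\R^2}|u|^4\ln\Big(\frac{|u|^2}{\sqrt e}\Big)dx.
\]
They also showed that there is a solitary wave $e^{i\omega t}\phi_\omega(x)$ with a positive radial profile $\phi_\omega\in H^1(\R^2)$ exactly when
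\[
0<\omega<\omega_*:=\frac{\lambda}{2\sqrt e}.
\]
This profile is unique, and is called the \emph{ground state}. Their stability theorem concerns the set $\mathcal E(m)$ of minimizers of $E$ on
\[
\Gamma(m)=\{u\in H^1,\ M(u)=m\}.
\]
It states that for every $m>0$, $\mathcal E(m)$ is non-empty and is stable as a set.

Two questions are left open in \cite{CS}: whether the minimizer is unique up to symmetries, and whether each individual ground state is stable. Both depend on the function $\omega\mapsto M(\phi_\omega)$, which cannot be computed by scaling. Our first result gives its variations.

\begin{theorem}[Monotonicity of the mass]\label{thm:mass}
The map $\omega\mapsto\phi_\omega$ is of class $C^1$ from $(0,\omega_*)$ to $H^1(\R^2)$, and for every $\omega\in(0,\omega_*)$,
\begin{equation}\label{eq:slope}
\frac{d}{d\omega}M(\phi_\omega)\ge
\frac{2M(\phi_\omega)^2}{\lambda\int_{\R^2}\phi_\omega^4\ln^2(\sqrt e\,\phi_\omega^2)\,dx}
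\ge\frac{e^{5/2}}{2\lambda}M(\phi_\omega).
\end{equation}
Moreover, $\omega\mapsto M(\phi_\omega)$ is a bijection from $(0,\omega_*)$ onto $(0,\infty)$.
\end{theorem}

This leads to a positive answer to both questions, with no restriction on the mass or the frequency.

\begin{definition}
The \emph{orbit} of $\phi_\omega$ is the set $\Orb_\omega$ of all functions $e^{i\theta}\phi_\omega(\cdot-x_0)$, where $\theta$ and $x_0$ are arbitrary. We write
\[
\dist(u,\Orb_\omega)=\inf_{\varphi\in\Orb_\omega}\|u-\varphi\|_{H^1}.
\]
\end{definition}

\begin{theorem}[Uniqueness of energy minimizers]\label{thm:min}
Let $m>0$, and let $\omega$ be the frequency such that $M(\phi_\omega)=m$. Then $\mathcal E(m)=\Orb_\omega$. More precisely, there is $c=c(m,\lambda)>0$ such that
\begin{equation}\label{eq:gap}
E(u)-E(\phi_\omega)\ge c\dist(u,\Orb_\omega)^2\quad\text{for all }u\in\Gamma(m).
\end{equation}
\end{theorem}

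\begin{theorem}[Orbital stability of ground states]\label{thm:stab}
For every $\omega\in(0,\omega_*)$ there are $\delta,C>0$ such that if $\dist(u_0,\Orb_\omega)\le\delta$, then the solution to \eqref{eq:nls} satisfies
\[
\sup_{t\in\R}\,\dist(u(t,\cdot),\Orb_\omega)\le C\dist(u_0,\Orb_\omega).
\]
\end{theorem}

The proofs use only one property of the logarithm, and we carry them out for the equation
\begin{equation}\label{eq:gnls}
i\partial_tu+\frac12\Delta u=f(|u|^2)u,\quad x\in\R^d,\ d\ge2,
\end{equation}
whose solitary waves solve
\begin{equation}\label{eq:ground}
-\frac12\Delta\phi+f(\phi^2)\phi+\omega\phi=0.
\end{equation}
By a \emph{positive solution} we always mean a positive $C^2$ solution which tends to zero at infinity. Set
\[
F(\rho)=\int_0^\rho f(t)\,dt,\qquad P(\rho)=\rho f(\rho)-F(\rho),\qquad
\omega_*=\sup_{\rho>0}\frac{-F(\rho)}{\rho}\in[0,\infty].
\]
The energy is now $E(u)=\frac12\|\nabla u\|_{L^2}^2+\int F(|u|^2)\,dx$, and $P$ is the \emph{pressure} in the hydrodynamic form of \eqref{eq:gnls}. Our assumptions on the real function $f$ are the following.
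\begin{itemize}
\item[(H1)] $f\in C([0,\infty))\cap C^1((0,\infty))$, $f(0)=0$, and $\rho f'(\rho)\to0$ as $\rho\to0$.
\item[(H2)] For some $\gamma\in(0,\frac2d]$, the function $P(\rho)/\rho^{1+\gamma}$ is strictly increasing on $(0,\infty)$.
\end{itemize}
To work with the energy and the flow on $H^1(\R^d)$, we add the usual growth condition:
\begin{itemize}
\item[(H3)] $|\rho f'(\rho)|\lesssim1+\rho^\nu$ for some $\nu>0$ with $(d-2)\nu<2$.
\end{itemize}
For \eqref{eq:nls} we have $f(\rho)=\lambda\rho\ln\rho$ and
\begin{equation}\label{eq:Plog}
P(\rho)=\frac\lambda2\rho^2\ln(\sqrt e\,\rho),
\end{equation}
so all three conditions hold, with $\gamma=1$.

\begin{theorem}[General nonlinearities]\label{thm:general}
Let $d\ge2$, and assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item For $\omega>0$, equation \eqref{eq:ground} has a positive solution if and only if $\omega<\omega_*$. Up to translations, it is unique and radial. We denote it by $\phi_\omega$.
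\item The map $\omega\mapsto\phi_\omega\in H^1(\R^d)$ is of class $C^1$, and
\[
\frac{d}{d\omega}M(\phi_\omega)>0\quad\text{for all }\omega\in(0,\omega_*).
\]
\item If {\rm(H3)} also holds, then every $\phi_\omega$ is stable for \eqref{eq:gnls} in the sense of Theorem~\ref{thm:stab}, and every set $\mathcal E(m)$ is either empty or a single orbit $\Orb_\omega$.
\end{enumerate}
\end{theorem}

For $d=2$, condition (H2) holds for every strictly convex $f$ satisfying (H1). In any dimension, it holds for the double-power equation
\begin{equation}\label{eq:double}
-\Delta\phi+\omega\phi=\phi^q-\phi^p,\qquad 1<q<p,
\end{equation}
as soon as $q\le1+\frac4d$. Lewin and Rota Nodari \cite{LRN} determined the behavior of the mass for \eqref{eq:double} near both ends of the frequency interval, and conjectured that its derivative is positive throughout when $q\le1+\frac4d$. This is the first case of \cite[Conjecture~2]{LRN}; see \cite{CS2} for the planar cubic-quintic equation. Theorem~\ref{thm:general} proves it for all $d\ge2$.

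The closest earlier result is due to Luo \cite{Luo}, who recently proved this case of the conjecture for $d=3$. Song and Zou \cite{SZ} proved the monotonicity of the mass for the sum of two focusing powers not larger than $1+\frac4d$, for all $d\ge2$. Both monotonicity statements are special cases of Theorem~\ref{thm:general}, and neither applies to \eqref{eq:nls}. An approach based on counting the sign changes of $\partial_\omega\phi_\omega$ is developed in \cite{HS}. In one dimension, the slope is given by an explicit integral. Log-modified powers were treated in this way in \cite[Appendix~A]{CS} and in \cite{GL}, and the criterion of Garrisi and Georgiev \cite{GG} reads $\rho P'\ge3P$ in our notation. Condition (H2) can be seen as its counterpart in higher dimensions.

\begin{remark}
For the mass-critical power $f(\rho)=-\rho^{2/d}$, the mass does not depend on $\omega$. Here $P(\rho)/\rho^{1+\gamma}$ is constant for $\gamma=\frac2d$, and strictly increasing for $\gamma>\frac2d$. Hence the bound on $\gamma$ in (H2) is optimal, and ``strictly increasing'' cannot be replaced by ``non-decreasing''. The remaining cases of \cite[Conjecture~2]{LRN} concern $q>1+\frac4d$, where the mass is in general not monotone. We do not address them.
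\end{remark}

The main step is to show that the linearized operator is positive on radial perturbations which preserve the mass. As in \cite{Luo}, we describe such a perturbation through the variation of the mass contained in a ball. This amounts to moving the density $\phi^2$ along a radial vector field, in the spirit of displacement convexity \cite{McCann}. The new ingredient is the identity \eqref{eq:identity}, valid for all $d\ge2$ and all $f$, in which the second variation is expressed through the pressure and the classical Pohozaev function.

This identity and its spectral consequences are proved in Section~\ref{sec:lin}. In Section~\ref{sec:ground} we deduce the uniqueness of ground states and the monotonicity of their mass. Section~\ref{sec:stab} deals with stability and energy minimizers. In an appendix, we check (H2) for the other nonlinearities mentioned above.

\section{The linearized operator}\label{sec:lin}

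From now on we assume (H1) and (H2). Then $P'(\rho)=\rho f'(\rho)$, and
\begin{equation}\label{eq:kappa}
\kappa(\rho):=\rho P'(\rho)-(1+\gamma)P(\rho)=\rho^{2+\gamma}\frac{d}{d\rho}\Big(\frac{P(\rho)}{\rho^{1+\gamma}}\Big)
\end{equation}
is continuous, non-negative, and not identically zero on any interval. We write \eqref{eq:ground} as $-\Delta\phi=g(\phi)$, where
\[
g(z)=-2\big(\omega+f(z^2)\big)z,\qquad G(z)=\int_0^zg(t)\,dt=-\omega z^2-F(z^2).
\]
By (H1), $g\in C^1(\R)$ and $g'(0)=-2\omega$.

In this section, $\omega>0$ and $\phi$ is \emph{any} positive solution to \eqref{eq:ground}. Since $g'(0)<0$, the symmetry theorem of \cite{LiNi} shows that, after a translation, $\phi=\phi(r)$ with $r=|x|$, and $\phi'(r)<0$ for $r>0$. Moreover $\phi$, $\phi'$ and $\phi''$ decay exponentially, see \cite[Section~4.2]{BL}, and the radial equation gives $\phi\in C^3((0,\infty))$. The function $\frac12\phi'^2+G(\phi)$ decreases strictly to zero, and $\phi$ is non-constant with a maximum at the origin. Therefore
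\begin{equation}\label{eq:center}
G(\phi(0))>0,\qquad g(\phi(0))>0.
\end{equation}
The linearized operators are
\[
L_-=-\frac12\Delta+\omega+f(\phi^2),\qquad L_+=L_-+2P'(\phi^2)=-\frac12\big(\Delta+g'(\phi)\big).
\]
Their essential spectrum is $[\omega,\infty)$. We denote by $\ip\cdot\cdot$ the real $L^2$ product, or the duality between $H^{-1}$ and $H^1$.

\subsection{The Pohozaev function}
Set $k=d-1$ and
\[
\rho=\phi^2,\qquad \mu=r^k\rho,\qquad y=-\frac{\phi'}{\phi}>0,\qquad Y=y-\frac{k}{2r},
\]
so that $\rho'=-2y\rho$ and $\mu'=-2Y\mu$. In what follows, $f$, $P$, $P'$ and $\kappa$ stand for $f(\rho(r))$, $P(\rho(r))$, $P'(\rho(r))$ and $\kappa(\rho(r))$. In particular, the derivative of $P$ with respect to $r$ is $-2y\rho P'$. Equation \eqref{eq:ground} becomes
\begin{equation}\label{eq:riccati}
y'=y^2-\frac kry-2\omega-2f.
\end{equation}
Differentiating, we obtain the two equivalent relations
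\begin{equation}\label{eq:ysecond}
(\mu y')'=\mu y\Big(\frac k{r^2}+4P'\Big),\qquad
4yP'=Y''-2YY'-\frac{k(k-2)}{2r^3}.
\end{equation}
We introduce
\[
\tau=\rho y'+2P,\qquad
\Pi=\tau+\frac{\rho y}{r}=\phi'^2+\frac{d-2}{r}\phi\phi'+2G(\phi),
\]
where the last equality follows from \eqref{eq:riccati}. Thus $r^d\Pi$ is the usual Pohozaev function. From \eqref{eq:riccati} and \eqref{eq:ysecond} we find
\begin{align}
(r^k\tau)'&=kr^{k-1}\Big(\frac{\rho y}{r}+2P\Big),\label{eq:tau}\\
(r^d\Pi)'&=\mu\,\Theta(\rho),\qquad\text{where }\ \Theta(\rho)=2d\frac{P(\rho)}{\rho}-4\big(\omega+f(\rho)\big).\label{eq:Pi}
\end{align}

By \eqref{eq:center}, the function $F(\rho)/\rho$ takes a negative value. It vanishes at $\rho=0$ and its derivative is $P(\rho)/\rho^2$, so the pressure takes a negative value too. In view of (H2), there is $r_0\in[0,\infty)$ such that
\[
P>0\ \text{ for }0<r<r_0,\qquad P<0\ \text{ for }r>r_0.
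\]

\begin{lemma}[Sign of the Pohozaev function]\label{lem:Pi}
We have $y'>0$ on $(0,r_0]$, and $\Pi>\max(0,2P)$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
On $(0,r_0)$ we have $P'>0$ by \eqref{eq:kappa}, so $\mu y'$ is strictly increasing by \eqref{eq:ysecond}. It tends to zero as $r\to0$, because $y'=y^2-\phi''/\phi$ stays bounded. Hence $y'>0$ and $\Pi>2P\ge0$ on $(0,r_0]$.

It remains to show that $\Pi(r)>0$ for $r>r_0$. In this region $P<0$, and since $(d-2)\gamma<2$,
\[
\rho^2\frac{d\Theta}{d\rho}=2(d-2)\rho P'-2dP=2(d-2)\kappa-2\big(2-(d-2)\gamma\big)P>0.
\]
Thus $r\mapsto\Theta(\rho(r))$ is strictly decreasing on $(r_0,\infty)$. The function $r^d\Pi$ is non-negative at $r_0$ and tends to zero at infinity. If $\Theta(\rho(r))\ge0$, we integrate \eqref{eq:Pi} over $(r_0,r)$. If $\Theta(\rho(r))<0$, we integrate it over $(r,\infty)$. In both cases we get $\Pi(r)>0$.
\end{proof}

The first half of this proof has an analogue in \cite[Section~2]{Luo}. The second half is a standard argument for focusing nonlinearities, see e.g. \cite[Section~2]{SZ}.

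\subsection{The second variation along radial displacements}
Let
\[
\mathcal H=\{\psi\in H^1(\R^d;\R)\ \text{radial},\ \ip\psi\phi=0\},\qquad
\mathcal H_0=\mathcal H\cap C_c^\infty(\R^d\setminus\{0\}).
\]
Since $d\ge2$, radial test functions vanishing near the origin are dense in $H^1_{\rm rad}$. Hence $\mathcal H_0$ is dense in the closed hyperplane $\mathcal H$. To $\psi\in\mathcal H$ we associate the \emph{displacement}
\[
\xi(r)=\frac1{\mu(r)}\int_0^r\phi(t)\psi(t)\,t^k\,dt,\qquad\text{so that}\quad \phi\psi=r^{-k}(\mu\xi)'.
\]
If $\psi\in\mathcal H_0$, then $\xi\in C^3_c((0,\infty))$. We set
\[
a=\xi',\qquad b=\frac\xi r,\qquad D=a+kb,\qquad s=a-b=rb',\qquad A^2=a^2+kb^2.
\]
Here $D$ is the divergence of the vector field $\xi(r)x/r$, and $s$ measures its shear. Note that
\begin{equation}\label{eq:alg}
D^2=dA^2-ks^2,\qquad \xi''=s'+\frac sr.
\end{equation}
By \eqref{eq:tau}, $(r^d\tau b^2)'=r^k\{\tau(b^2+2bs)+k(\rho y/r+2P)b^2\}$. Since $b^2+2bs=a^2-s^2$, this reads
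\begin{equation}\label{eq:stress}
(r^d\tau b^2)'=r^k\Big\{\rho\Big(y'a^2+k\frac yrb^2\Big)+2PA^2-\tau s^2\Big\}.
\end{equation}

\begin{lemma}[Second variation]\label{lem:identity}
For every $\psi\in\mathcal H_0$,
\begin{equation}\label{eq:identity}
2\ip{L_+\psi}{\psi}=\int_{\R^d}\Big\{\rho\Big(s'-\frac{2s}r\Big)^2+6\Pi s^2-8PA^2+4(\rho P'-P)D^2\Big\}dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\psi/\phi=\xi'-2Y\xi=D-2y\xi$. Since $L_-\phi=0$,
\[
2\ip{L_+\psi}{\psi}=|\mathbb S^{d-1}|\int_0^\infty\big(h'^2+4P'h^2\big)\mu\,dr.
\]
We write $U\simeq V$ when $\int_0^\infty(U-V)\mu\,dr=0$. For every $w\in C^1_c((0,\infty))$ we have
\[
w'-2Yw=\frac{(\mu w)'}{\mu}\simeq0,
\]
and each integration by parts below is specified by the choice of $w$.

We have $h'=\xi''-2Y\xi'-2Y'\xi$. The choice $w=2Y\xi'^2+4Y'\xi\xi'$ gives
\begin{equation}\label{eq:kin}
h'^2\simeq\xi''^2+6Y'\xi'^2+4Y''\xi\xi'+4Y'^2\xi^2.
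\end{equation}
Next, expanding $h^2=(D-2y\xi)^2$,
\[
4P'h^2=4P'D^2-\frac{8k}{r}yP'\xi^2+4yP'\big(4Y\xi^2-4\xi\xi'\big).
\]
For the second term we take $w=4kP\xi^2/(r\rho)$ and use $(kr^{k-1}\xi^2)'=r^k(D^2-A^2)$. For the third one we use \eqref{eq:ysecond}. This yields
\begin{equation}\label{eq:pot}
4P'h^2\simeq W+\Big(Y''-2YY'-\frac{k(k-2)}{2r^3}\Big)\big(4Y\xi^2-4\xi\xi'\big),
\end{equation}
where
\[
W=4P'D^2-\frac{4P}\rho(D^2-A^2).
\]
We add \eqref{eq:kin} and \eqref{eq:pot}, and take $w=\big(4YY'+k(k-2)r^{-3}\big)\xi^2$, to obtain
\[
h'^2+4P'h^2\simeq\xi''^2+6Y'a^2+\frac{3k(k-2)}{r^2}b^2+W.
\]
Recall that $Y'=y'+k/(2r^2)$, $a=b+s$ and $\xi''=s'+s/r$. The choices $w=3kb^2/r$ and $w=3s^2/r$ give, respectively,
\begin{align*}
6Y'a^2+\frac{3k(k-2)}{r^2}b^2&\simeq6\Big(y'a^2+k\frac yrb^2\Big)+\frac{3k}{r^2}s^2,\\
\xi''^2+\frac{3k}{r^2}s^2&\simeq\Big(s'-\frac{2s}r\Big)^2+6\frac yrs^2.
\end{align*}
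Finally, \eqref{eq:stress} shows that $y'a^2+kyb^2/r\simeq(\tau s^2-2PA^2)/\rho$. Altogether,
\[
h'^2+4P'h^2\simeq\Big(s'-\frac{2s}r\Big)^2+\frac{6\Pi s^2-12PA^2}{\rho}+W,
\]
which is \eqref{eq:identity}.
\end{proof}

The next estimate is only needed when $\gamma<\frac2d$, so it plays no role for \eqref{eq:nls}.

\begin{lemma}[Bound on the pressure term]\label{lem:pressure}
For every $\psi\in\mathcal H_0$,
\[
2\int_{\R^d}PA^2\,dx\le\int_{\R^d}\Pi s^2\,dx.
\]
\end{lemma}

\begin{proof}
If $r_0=0$, the left hand side is non-positive, and Lemma~\ref{lem:Pi} gives the claim. Otherwise, $y'$ and $\tau$ are positive on $(0,r_0]$. Let $R\in(r_0,\infty]$ be the first positive zero of $\tau$, with $R=\infty$ if there is none. On $(r_0,R)$ we have $\rho y'=\tau-2P>0$, so $y'>0$ on all of $(0,R)$. We integrate \eqref{eq:stress} over $(0,R)$. The boundary terms vanish, and since $P<0$ for $r>R$,
\[
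2\int_0^\infty PA^2r^k\,dr\le2\int_0^RPA^2r^k\,dr\le\int_0^R\tau s^2r^k\,dr.
\]
We conclude by using $\tau\le\Pi$ and $\Pi>0$.
\end{proof}

\subsection{Positivity and non-degeneracy}

\begin{proposition}[Positivity at fixed mass]\label{prop:pos}
For every $\psi\in\mathcal H$,
\begin{equation}\label{eq:pos}
\ip{L_+\psi}{\psi}\ge\int_{\R^d}\big(\Pi s^2+2\kappa D^2\big)dx.
\end{equation}
In particular, $\ip{L_+\psi}{\psi}>0$ unless $\psi=0$.
\end{proposition}

\begin{proof}
First let $\psi\in\mathcal H_0$, and set $\eta=\gamma d/2\in(0,1]$. By \eqref{eq:kappa} and \eqref{eq:alg},
\[
-8PA^2+4(\rho P'-P)D^2=4\kappa D^2-8\eta\frac kdPs^2-8(1-\eta)PA^2.
\]
By Lemma~\ref{lem:Pi}, the second term on the right is at least $-4\eta\Pi s^2$. By Lemma~\ref{lem:pressure}, the integral of the third one is at least $-4(1-\eta)\int\Pi s^2\,dx$. Inserting these bounds into \eqref{eq:identity} gives \eqref{eq:pos}.

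For general $\psi\in\mathcal H$, take $\psi_n\in\mathcal H_0$ converging to $\psi$ in $H^1$. Radial functions which converge in $H^1$ converge locally uniformly on $(0,\infty)$. Hence $\xi_n\to\xi$ in $C^1_{\rm loc}((0,\infty))$, and \eqref{eq:pos} follows from Fatou's lemma.

If the right hand side of \eqref{eq:pos} vanishes, then $s=rb'=0$, so $b$ is constant and $D=db$. Since $\kappa(\rho(r))$ is not identically zero, $b=0$, and thus $\psi=0$.
\end{proof}

We shall also use the generator of dilations $\chi=-\frac2d\,x\cdot\nabla\phi$. Differentiating the equation satisfied by $\phi(tx)$ at $t=1$ and integrating by parts, we get
\begin{equation}\label{eq:chi}
L_+\chi=\frac2d\Delta\phi,\qquad \ip\chi\phi=M(\phi),\qquad
\ip{L_+\chi}{\chi}=-\frac{2(d-2)}{d^2}\|\nabla\phi\|_{L^2}^2\le0.
\end{equation}

\begin{corollary}[Non-degeneracy]\label{cor:spec}
On radial functions, $L_+$ has exactly one negative eigenvalue, and its kernel is trivial. On the orthogonal complement of the radial functions, $L_+\ge0$, with kernel $\Span\{\partial_1\phi,\dots,\partial_d\phi\}$. Finally, $L_-\ge0$, with kernel $\Span\{\phi\}$.
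\end{corollary}

\begin{proof}
Since $\ip{L_+\chi}{\chi}\le0$ and $L_+\chi\ne0$, there is a negative radial eigenvalue. A second non-positive radial eigenvalue would give a two dimensional space of radial functions on which the quadratic form is non-positive. Such a space contains a non-zero element of $\mathcal H$, contradicting Proposition~\ref{prop:pos}.

The other statements follow from the usual Perron--Frobenius argument, cf. \cite{We85}. The function $-\phi'>0$ is a zero mode of $L_+$ in the sector of spherical harmonics of degree one, so zero is the simple lowest eigenvalue there. In the sectors of higher degree, the centrifugal term is strictly larger. Likewise, $\phi>0$ is a zero mode of $L_-$.
\end{proof}

\section{Nonlinear ground states}\label{sec:ground}

\subsection{Existence and uniqueness}
Let $\omega>0$. The function $G$ takes a positive value if and only if $\omega<\omega_*$, so this condition is necessary for existence, by \eqref{eq:center}. Conversely, (H2) gives $P(\rho)\ge-C\rho^{1+\gamma}$ for $\rho\ge1$. Since $(F/\rho)'=P/\rho^2$ and $f=(F+P)/\rho$, we infer that $g(z)\le Cz^{1+4/d}$ for $z\ge1$. By \cite{BL} for $d\ge3$ and \cite{BGK} for $d=2$, the equation $-\Delta\phi=g(\phi)$ has a positive solution whenever $g\in C^1(\R)$ is odd, $g'(0)<0$, $G$ takes a positive value, and $g$ is bounded above at $+\infty$ by an energy-subcritical power. This proves existence for $0<\omega<\omega_*$.

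For \eqref{eq:nls}, uniqueness is known from \cite{CS}. In general, it follows from the shooting argument of Kwong and McLeod \cite{Kwong,McLeod} (see also \cite{LRN}), because the results of Section~\ref{sec:lin} hold for every positive solution. We include the details, since $g$ may have many zeros.

\begin{lemma}[Uniqueness]\label{lem:unique}
For $\omega>0$, \eqref{eq:ground} has at most one positive radial solution.
\end{lemma}

\begin{proof}
Suppose that there are two, with values $\alpha_1<\alpha_2$ at the origin, and let $I=[\alpha_1,\alpha_2]$.
\smallbreak

\noindent{\bf Step 1.} The derivative of $G(\sqrt\rho)/\rho$ is $-P(\rho)/\rho^2$. By (H2), $\{z>0,\ G(z)>0\}$ is therefore an interval, and it contains $I$ by \eqref{eq:center}. We claim that
\begin{equation}\label{eq:Gg}
0<z\le\alpha_2\ \text{ and }\ G(z)\ge0\quad\Longrightarrow\quad g(z)>0.
\end{equation}
If $P(z^2)<0$, this follows from $zg(z)=2G(z)-2P(z^2)$. If $P(z^2)\ge0$, then $P'\ge0$ on $[z^2,\infty)$ by (H2). So $f$ is non-decreasing there, and $g(z)/z\ge g(\alpha_2)/\alpha_2>0$.
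\smallbreak

\noindent{\bf Step 2.} For $\alpha\in I$, let $\varphi_\alpha$ be the maximal solution to
\[
\varphi_\alpha''+\frac kr\varphi_\alpha'+g(\varphi_\alpha)=0,\qquad\varphi_\alpha(0)=\alpha,\quad\varphi_\alpha'(0)=0.
\]
The function $H_\alpha=\frac12\varphi_\alpha'^2+G(\varphi_\alpha)$ is non-increasing. Let $I_-$ be the set of $\alpha\in I$ for which $\varphi_\alpha$ has a zero. Let $I_+$ be the set of $\alpha\in I$ for which there is $r>0$ with $\varphi_\alpha>0$ on $[0,r]$ and $H_\alpha(r)<0$. Zeros of $\varphi_\alpha$ are simple, so $H_\alpha>0$ at such points. Hence $I_-$ and $I_+$ are disjoint and open in $I$. Set $I_0=I\setminus(I_-\cup I_+)$.

If $\alpha\notin I_+$, then $\varphi_\alpha$ decreases as long as it is positive. Indeed, $\varphi_\alpha''(0)=-g(\alpha)/d<0$. At a first positive zero of $\varphi_\alpha'$ we would have $G(\varphi_\alpha)\ge0$, hence $\varphi_\alpha''<0$ by \eqref{eq:Gg}, which is impossible. Consequently, for $\alpha\in I_0$ the function $\varphi_\alpha$ decreases to a limit $\ell\ge0$ with $g(\ell)=0$ and $G(\ell)\ge0$. By \eqref{eq:Gg}, $\ell=0$. Thus $I_0$ consists exactly of those $\alpha\in I$ which give positive solutions.
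\smallbreak

\noindent{\bf Step 3.} Fix $\alpha_0\in I_0$, and let $\phi=\varphi_{\alpha_0}$ and $\zeta=\partial_\alpha\varphi_\alpha|_{\alpha=\alpha_0}$. Then $L_+\zeta=0$ pointwise, and $\zeta(0)=1$. If $\zeta$ had no zero, we would have $L_+\ge0$, contradicting Corollary~\ref{cor:spec}. If it had two zeros $r_1<r_2$, the quadratic form of $L_+$ would vanish on the span of $\zeta\mathbf 1_{(0,r_1)}$ and $\zeta\mathbf 1_{(r_1,r_2)}$, contradicting Proposition~\ref{prop:pos}. So $\zeta$ has exactly one zero, and is negative beyond it.

Choose $\eps>0$ such that $g'\le-\omega$ on $[0,\eps]$. For large $r$ we have $(r^k\zeta')'\le-\omega r^k|\zeta|$. If $\zeta'\ge0$ for all large $r$, then $\zeta$ is bounded, and this inequality shows that $\zeta\in L^1(\R^d)$. Then $\zeta\in L^2$ is a radial element of the kernel of $L_+$, which is excluded. Hence there is $R$ such that
\[
\phi(R)<\eps,\qquad\zeta(R)<0,\qquad\zeta'(R)<0.
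\]
Let $\alpha\in I\setminus\{\alpha_0\}$ be close to $\alpha_0$, and $w=(\varphi_\alpha-\phi)/(\alpha-\alpha_0)$. Then $\varphi_\alpha>0$ on $[0,R]$, $\varphi_\alpha(R)<\eps$, $w(R)<0$ and $w'(R)<0$. For $r\ge R$, as long as $0<\varphi_\alpha<\eps$, we have $(r^kw')'=r^kVw$ with $V\ge\omega$, and therefore $w\le w(R)<0$.

If $\alpha>\alpha_0$, this gives $\varphi_\alpha\le\phi-(\alpha-\alpha_0)|w(R)|$ as long as $\varphi_\alpha>0$, so $\alpha\in I_-$. If $\alpha<\alpha_0$ and $\alpha\notin I_+$, then $\varphi_\alpha$ decreases by Step~2, and stays above $(\alpha_0-\alpha)|w(R)|$. This is incompatible with $\alpha\in I_-\cup I_0$. So $\alpha<\alpha_0$ implies $\alpha\in I_+$.

It follows that the compact set $I_0$ is finite. It contains $\alpha_1$ and $\alpha_2$. The open interval between two consecutive points of $I_0$ is covered by $I_-$ and $I_+$, and meets both. This contradicts its connectedness.
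\end{proof}

This proves part (1) of Theorem~\ref{thm:general}.

\subsection{Monotonicity of the mass}

\begin{lemma}[Regularity of the branch]\label{lem:branch}
The map $\omega\mapsto\phi_\omega$ is of class $C^1$ from $(0,\omega_*)$ to $H^2(\R^d)$, and $L_+\partial_\omega\phi_\omega=-\phi_\omega$.
\end{lemma}

\begin{proof}
Let $X$ be the space of real radial functions in $L^2$ which are continuous and tend to zero at infinity, with the norm of $L^2\cap L^\infty$. The map
\[
(\omega,\varphi)\mapsto\varphi+\big(-\tfrac12\Delta+\omega\big)^{-1}\big(f(\varphi^2)\varphi\big)
\]
is $C^1$ from $(0,\infty)\times X$ to $X$. At $(\omega_0,\phi_{\omega_0})$, its differential in $\varphi$ is a compact perturbation of the identity, and it is injective by Corollary~\ref{cor:spec}. The implicit function theorem gives a $C^1$ curve of solutions $\varphi\in X$ for $\omega$ near $\omega_0$. By the equation, they are of class $C^2$ and the curve is $C^1$ in $H^2$.

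The negative part of $\varphi$ is uniformly small. At a negative minimum we would therefore have $\Delta\varphi=2(\omega+f(\varphi^2))\varphi<0$, which is impossible. So $\varphi\ge0$, and $\varphi>0$ by the strong maximum principle. By Lemma~\ref{lem:unique}, $\varphi=\phi_\omega$. The last claim follows by differentiating \eqref{eq:ground}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part {\rm(2)}]
Write $\phi=\phi_\omega$, $v=\partial_\omega\phi_\omega$, $M=M(\phi_\omega)$ and $M'=\frac{d}{d\omega}M(\phi_\omega)=2\ip\phi v$. By \eqref{eq:chi},
\[
\psi_*:=v-\frac{M'}{2M}\chi\in\mathcal H.
\]
Since $\ip{L_+v}{v}=-M'/2$ and $\ip{L_+v}{\chi}=-M$, we find
\begin{equation}\label{eq:psistar}
\ip{L_+\psi_*}{\psi_*}=\frac{M'}2+\Big(\frac{M'}{2M}\Big)^2\ip{L_+\chi}{\chi}\le\frac{M'}2.
\end{equation}
Proposition~\ref{prop:pos} shows that $M'\ge0$, and that $M'=0$ would force $v=\psi_*=0$. This contradicts $L_+v=-\phi$.
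\end{proof}

\begin{proof}[Proof of \eqref{eq:slope}]
Now $d=2$ and $f(\rho)=\lambda\rho\ln\rho$. By \eqref{eq:Plog}, $\kappa=\frac\lambda2\rho^2$, and
\[
J:=\int_{\R^2}\frac{P^2}{\kappa}\,dx=\frac\lambda2\int_{\R^2}\rho^2\ln^2(\sqrt e\,\rho)\,dx.
\]
For $\psi\in\mathcal H_0$, two integrations by parts give
\[
\int_0^\infty f\phi\psi\,r\,dr=\int_0^\infty f\,(r\rho\xi)'\,dr
=-\int_0^\infty\frac{d}{dr}\big(P(\rho)\big)\,r\xi\,dr=\int_0^\infty PD\,r\,dr.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:pos},
\begin{equation}\label{eq:CS}
\ip{f\phi}{\psi}^2\le J\int_{\R^2}\kappa D^2\,dx\le\frac J2\ip{L_+\psi}{\psi}.
\end{equation}
By density, the inequality between the outer terms holds for all $\psi\in\mathcal H$. We apply it to $\psi_*$. As $d=2$, we have $\ip{L_+\chi}{\chi}=0$, so equality holds in \eqref{eq:psistar}. Moreover $L_+\chi=\Delta\phi=2(\omega+f)\phi$, whence
\[
2\ip{f\phi}{\psi_*}=\ip{L_+\chi}{\psi_*}=\ip{\chi}{L_+v}=-M.
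\]
Thus \eqref{eq:CS} reads $M^2\le JM'$, which is the first inequality in \eqref{eq:slope}.

By \eqref{eq:center}, $f(\rho(0))<0$, so $0<\rho<1$ everywhere. On $(0,1]$, the function $\rho\ln^2(\sqrt e\,\rho)$ has local maxima at $\rho=e^{-5/2}$ and $\rho=1$, with values $4e^{-5/2}>\frac14$. Hence $J\le2\lambda e^{-5/2}M$, which gives the second inequality.
\end{proof}

Of Theorem~\ref{thm:mass}, only the surjectivity of the mass remains to be proved. It will follow from the existence of energy minimizers.

\section{Orbital stability}\label{sec:stab}

We now assume (H3) as well. Then the action $S=E+\omega M$ is of class $C^2$ on $H^1(\R^d)$. By \cite{Kato}, \eqref{eq:gnls} is locally well-posed in $H^1(\R^d)$, mass and energy are conserved, and a solution can be continued as long as it stays bounded in $H^1$. The passage from Section~\ref{sec:lin} to stability follows the Lyapunov method of \cite{We86,GSS}. Theorem~\ref{thm:stab} is a special case of the statement that we prove first.

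\begin{proof}[Proof of Theorem~\ref{thm:general}, part {\rm(3)}]
Fix $\omega\in(0,\omega_*)$ and let $\phi=\phi_\omega$.
\smallbreak

\noindent{\bf Step 1.} For $w=w_1+iw_2\in H^1(\R^d)$ with $w_1,w_2$ real,
\[
S(\phi+w)=S(\phi)+\mathcal Q(w)+o(\|w\|_{H^1}^2),\qquad
\mathcal Q(w)=\ip{L_+w_1}{w_1}+\ip{L_-w_2}{w_2}.
\]
Let $T$ be the real span of $i\phi,\partial_1\phi,\dots,\partial_d\phi$, and let $T^\perp$ be its orthogonal complement for the real $H^1$ product. We split $w_1$ into its spherical average and the remainder. Proposition~\ref{prop:pos} and Corollary~\ref{cor:spec} then show that, under the constraint $\ip{w_1}\phi=0$, the form $\mathcal Q$ is non-negative and vanishes only on $T$. Thus $\mathcal Q$ is positive definite on the closed subspace $\{w\in T^\perp,\ \ip{w_1}\phi=0\}$. It is coercive there, because it differs from $\frac12\|\nabla w\|_{L^2}^2+\omega\|w\|_{L^2}^2$ by a weakly continuous form. Since $\phi\in T^\perp$, there are $c_0,C_0>0$ such that
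\begin{equation}\label{eq:coercive}
\mathcal Q(w)\ge c_0\|w\|_{H^1}^2-C_0\ip{w_1}{\phi}^2\quad\text{for all }w\in T^\perp.
\end{equation}
\smallbreak

\noindent{\bf Step 2.} Consider the conserved functional
\[
\mathcal V(u)=S(u)-S(\phi)+C_0\big(M(u)-M(\phi)\big)^2,
\]
which is invariant under translations and phase shifts. If $\dist(u,\Orb_\omega)<\|\phi\|_{H^1}$, the distance is attained. After applying a symmetry, we may then write $u=\phi+w$ with $w\in T^\perp$ and $\|w\|_{H^1}=\dist(u,\Orb_\omega)$. We have
\[
2\ip{w_1}\phi=M(u)-M(\phi)-\|w\|_{L^2}^2.
\]
Together with \eqref{eq:coercive}, this gives $\eps_0,c_1,C_1>0$ such that
\begin{equation}\label{eq:lyap}
c_1\dist(u,\Orb_\omega)^2\le\mathcal V(u)\le C_1\dist(u,\Orb_\omega)^2\quad\text{if }\dist(u,\Orb_\omega)\le\eps_0.
\end{equation}
Let $C=(C_1/c_1)^{1/2}$ and $\delta=\eps_0/(2C)$, and assume $\dist(u_0,\Orb_\omega)\le\delta$. As long as $\dist(u(t),\Orb_\omega)\le\eps_0$, the conservation of $\mathcal V$ yields
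\[
\dist(u(t),\Orb_\omega)\le C\dist(u_0,\Orb_\omega)\le\frac{\eps_0}2.
\]
By continuity, this holds on the maximal interval of existence, which is therefore $\R$.
\smallbreak

\noindent{\bf Step 3.} Let now $m>0$ and $u\in\mathcal E(m)$. Since $|\nabla|u||\le|\nabla u|$, the function $|u|$ is also a minimizer, so it solves \eqref{eq:ground} for some Lagrange multiplier $\omega\in\R$. By elliptic regularity and the strong maximum principle, $|u|$ is a positive solution. The Pohozaev identity reads
\[
E(|u|)+\omega m=\frac1d\big\|\nabla|u|\big\|_{L^2}^2.
\]
On the other hand, $F(\rho)=o(\rho)$ as $\rho\to0$, so $E(t^{d/2}\varphi(t\,\cdot))\to0$ as $t\to0$ for $\varphi\in C_c^\infty\cap\Gamma(m)$. Hence $E(|u|)\le0$, and $\omega>0$. By part (1), $|u|$ is a translate of $\phi_\omega$. By part (2), $\omega$ is determined by $M(\phi_\omega)=m$. Finally, the equality $\|\nabla u\|_{L^2}=\|\nabla|u|\|_{L^2}$ and the positivity of $|u|$ imply that $u/|u|$ is constant. Thus $\mathcal E(m)=\Orb_\omega$.
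\end{proof}

We return to \eqref{eq:nls}. We use the following result, proved in \cite[Section~4]{CS} by concentration-compactness: for every $m>0$, every minimizing sequence for $E$ on $\Gamma(m)$ has a subsequence which, after translations, converges in $H^1(\R^2)$ to an element of $\mathcal E(m)$.

\begin{proof}[End of the proof of Theorems~\ref{thm:mass} and~\ref{thm:min}]
Let $m>0$. Since $\mathcal E(m)$ is non-empty, it equals $\Orb_\omega$ for some $\omega$ with $M(\phi_\omega)=m$. So the mass takes every value in $(0,\infty)$, and Theorem~\ref{thm:mass} is proved.

On $\Gamma(m)$ we have $\mathcal V(u)=E(u)-E(\phi_\omega)$. Hence \eqref{eq:gap} follows from \eqref{eq:lyap} when $\dist(u,\Orb_\omega)\le\eps_0$. Since $F(\rho)\ge-\omega_*\rho$, we also have
\[
E(u)\ge\frac12\|\nabla u\|_{L^2}^2-\omega_*m,
\]
so \eqref{eq:gap} holds when $\dist(u,\Orb_\omega)\ge K$, for $K$ large enough. In the remaining region $\eps_0\le\dist(u,\Orb_\omega)\le K$, the difference $E(u)-E(\phi_\omega)$ has a positive lower bound, by the compactness of minimizing sequences. This proves \eqref{eq:gap}.
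\end{proof}

\appendix

\section{On other nonlinearities}\label{sec:appendix}

\begin{proposition}
Conditions {\rm(H1)} and {\rm(H2)}, and hence parts {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:general}, hold in each of the following cases.
\begin{enumerate}
\item[(i)] Log-modified powers: $d\ge2$ and $f(\rho)=\lambda\rho^\sigma\ln\rho$, with $\lambda>0$ and $0<\sigma\le\frac2d$.
\item[(ii)] Sums of powers: $d\ge2$ and $f(\rho)=\sum_{j=1}^Nc_j\rho^{\sigma_j}$, with $N\ge2$, $c_j\ne0$ and distinct $\sigma_j>0$, provided that $c_j(\sigma_j-\gamma)\ge0$ for some $\gamma\in(0,\frac2d]$ and all $j$.
\item[(iii)] Convex nonlinearities: $d=2$, and $f$ is strictly convex and satisfies {\rm(H1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (H1) is clear. In the three cases we have, respectively,
\begin{align*}
\frac{P(\rho)}{\rho^{1+\sigma}}&=\frac{\lambda}{1+\sigma}\Big(\sigma\ln\rho+\frac1{1+\sigma}\Big),\\
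\frac{P(\rho)}{\rho^{1+\gamma}}&=\sum_{j=1}^N\frac{c_j\sigma_j}{1+\sigma_j}\rho^{\sigma_j-\gamma},\\
\frac{P(\rho)}{\rho^2}&=\int_0^1tf'(t\rho)\,dt.
\end{align*}
Each right hand side is strictly increasing in $\rho$.
\end{proof}

After a dilation of $x$, equation \eqref{eq:double} corresponds to $f(\rho)=\rho^{(p-1)/2}-\rho^{(q-1)/2}$. For $q\le1+\frac4d$ and any $p>q$, it falls under (ii) with $\gamma=\frac{q-1}2$. The two focusing powers of \cite{SZ} fall under (ii) with $\gamma=\frac2d$. Case (iii) contains the planar cubic-quintic nonlinearity $f(\rho)=\rho^2-\rho$ and the saturable one $f(\rho)=-\rho/(1+\rho)$. In these two examples, and throughout case (i), condition (H3) holds as well, so all ground states are orbitally stable.

\end{document}
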